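\documentclass[onecolumn,10pt]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\allowdisplaybreaks

\title{A Nearly Linear Parallel Repetition Bound for Multiplayer Free and Anchored Games via Best Responses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A parallel repetition theorem is proved for games with any number of classical players, independent questions, and an arbitrary predicate. If such a game has value $1-\eps$, then for a fixed number of players and answers, its $n$-fold repetition has value at most $\exp\{-\Omega(\eps n/\log^2(2/\eps))\}$. Earlier multiplayer bounds had $\eps^2$ or a higher power in the exponent. Independent play shows that the power cannot be less than $1$, so this determines it. The proof rests on a resampling lemma, which says that the square root of a player's best-response loss changes little when the player's questions are replaced by fresh ones. The method also gives a nearly optimal tail bound on the number of lost coordinates, and it extends to a class of correlated question distributions that contains the anchored games. As a consequence, every $k$-player game has a simple modification that repeats at a nearly linear rate, with an overhead polynomial in $k$. The bound is shown to be false for non-signaling strategies. The logarithmic factor is not removed.
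\end{abstract}

\section{Introduction}

In a one-round game, a referee draws one question for each of $k$ players. The players answer without communicating, and the referee accepts or rejects. The value $\val(G)$ of the game is the largest probability of acceptance. In the repeated game $G^n$, the referee sends $n$ independent sets of questions at once, and accepts only if every coordinate is won. A player may use all $n$ questions to choose each answer, so $\val(G^n)$ can exceed $\val(G)^n$. The parallel repetition problem is to bound $\val(G^n)$ in terms of the gap $\eps=1-\val(G)$.

For two players with at most $s$ answers each, Raz \cite{Raz1998} proved exponential decay, and Holenstein \cite{Holenstein2009} sharpened the bound to $\exp\{-\Omega(\eps^3n/\log s)\}$. Rao \cite{Rao2011} obtained $\exp\{-\Omega(\eps^2n)\}$ for projection games. For general predicates, some dependence on $s$ is needed \cite{FeigeVerbitsky2002}. Independent play wins with probability $(1-\eps)^n$, so the best one can hope for is an exponent linear in $\eps$. Such a bound is called \emph{strong} parallel repetition. Whether it holds was asked in \cite{FKO2007}, and Raz \cite{Raz2011} showed that in general it does not.

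That counterexample depends on strongly correlated questions, which leaves the question open for \emph{free} games, where the players' questions are independent. Barak, Rao, Raz, Rosen and Shaltiel \cite{BRRRS2009} proved strong repetition for two-player free projection games, and the bound $\exp\{-\Omega(\eps^2n/\log s)\}$ for two-player free games with general predicates. Raz and Rosen \cite{RazRosen2012} extended both results to expanders.

Games with three or more players have been harder to analyze. Verbitsky \cite{Verbitsky1996} showed that the repeated value tends to zero, and quantitative bounds for particular question distributions are the subject of recent work such as \cite{LLM2026}. Exponential bounds for multiplayer free, anchored and expanding games appear in \cite{CWY2015,BVY2015,DHVY2017}. The power of $\eps$ is $3$ for anchored games \cite{BVY2015} and $5$ for expanding games \cite{DHVY2017}. Even for free games, none of these results gives a bound on the classical value better than
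\be\label{eq:old}
\val(G^n)\le \exp\left\{-\Omega_{k,s}(\eps^2 n)\right\}.
\ee
Curiously, more was known for entangled players. Chung, Wu and Yuen \cite{CWY2015} used quantum search to obtain the power $3/2$ for the entangled value of $k$-player free games, and raised the possibility that classical free games behave differently. (See \cite{Jain2026} for a recent account of the entangled case.)

We show that for free games with any number of classical players and any predicate,
\be\label{eq:new}
\val(G^n)\le \exp\left\{-\Omega_{k,s}\left(\frac{\eps\, n}{\log^2(2/\eps)}\right)\right\}.
\ee
Thus the correct power of $\eps$ is $1$. Up to logarithms of $k$ and $\log s$, the implied constant is $1/(k^2\log s)$. We prove a bound of the same form for anchored games. Because of the factor $\log^2(2/\eps)$, \eqref{eq:new} falls short of strong repetition in the strict sense.

The obstacle to improving \eqref{eq:old} is the way dependence is usually handled. Conditioning on a win makes the players' inputs dependent. The standard remedy is to condition also on their answers in a set of coordinates, which restores independence. But each revealed coordinate costs about $\log s$ nats, while it certifies a decrease of only about $\eps$ in the logarithm of the winning probability. A factor of $\eps$ is lost in this exchange.

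Our proof does not restore independence, and it does not embed the real questions into the repeated strategy. Instead, the players share an entire winning input. One at a time, each player switches to a best response against its posterior on the others. On the questions in the shared input, this response is at least as good as the original answers. We must show that it is nearly as good on fresh questions. The posterior itself may reveal a great deal about the player's input, but a single sample from it reveals little, and the best-response loss can be estimated from a few samples. Combining the estimates for $1,2,4,\ldots$ samples gives the resampling lemma, from which \eqref{eq:new} follows in a few lines.

Sec.~\ref{sec:prelim} fixes notation and defines the problem. Sec.~\ref{sec:br} introduces the best-response loss and proves the resampling lemma. Sec.~\ref{sec:results} contains the two repetition theorems, one for free games and one for correlated questions. Sec.~\ref{sec:examples} applies the second theorem to anchored games, and gives a free game on which non-signaling players violate \eqref{eq:new}. Sec.~\ref{sec:conclusion} lists open questions. Two calculations are deferred to appendices.

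\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

All alphabets are finite, and logarithms are natural unless a base is shown. We write $[n]=\{1,\ldots,n\}$, and $1(\cdot)$ for an indicator. Superscripts index players and subscripts index coordinates. For an array $X=(X^i_t)$, the row $X^i$ holds the questions of player $i$, and the column $X_t$ holds the questions in coordinate $t$. Expressions such as $X^{-i}$, $X_{-t}$ and $X_t^{>i}$ denote the corresponding subarrays.

The relative entropy is $D(P\|Q)$, and its conditional version is $D(P_{U|Y}\|Q|P_Y)=\sum_yP_Y(y)D(P_{U|Y=y}\|Q)$. We use four standard facts. First,
\be\label{eq:hellinger}
\sum_\omega\left(\sqrt{P(\omega)}-\sqrt{Q(\omega)}\right)^2\le D(P\|Q).
\ee
Second, if $Q=Q_1\times\cdots\times Q_n$ and $P$ has marginals $P_1,\ldots,P_n$, then
\be\label{eq:superadd}
\sum_{t=1}^nD(P_t\|Q_t)\le D(P\|Q).
\ee
Third, if $P=Q(\cdot|\calE)$ for an event $\calE$, then $D(P\|Q)=-\log Q(\calE)$. Fourth, by the chain rule,
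\be\label{eq:chain}
D(P_{U|Y}\|Q_U|P_Y)\le D(P_{UY}\|Q_U\times Q_Y).
\ee

\subsection{Parallel Repetition Problem Setup}

A $k$-player game $G$ consists of
\begin{enumerate}
\item a question distribution $\mu$ on $\calX=\calX^1\times\cdots\times\calX^k$,
\item an answer set $\calA=\calA^1\times\cdots\times\calA^k$,
\item a loss function $\ell:\calX\times\calA\to\{0,1\}$, equal to $1$ when the referee rejects.
\end{enumerate}
The game is \emph{free} if $\mu=\mu^1\times\cdots\times\mu^k$. Throughout, $s$ is an upper bound on each $|\calA^i|$, and
\be
\kappa=3+2\log s.
\ee
For any distribution $\pi$ on $\calX$, let
\be\label{eq:gap}
\eps(\pi)=\min_{g^1,\ldots,g^k}\ \bbE_{Z\sim\pi}\left[\ell\big(Z,(g^1(Z^1),\ldots,g^k(Z^k))\big)\right],
\ee
where $g^i$ ranges over functions $\calX^i\to\calA^i$. Then $\val(G)=1-\eps(\mu)$.

In the repeated game, the columns $X_1,\ldots,X_n$ are drawn independently from $\mu$. A strategy consists of functions $f^i_t:(\calX^i)^n\to\calA^i$ for $i\in[k]$ and $t\in[n]$. The number of lost coordinates is
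\be
N=\sum_{t=1}^n\ell\big(X_t,(f^1_t(X^1),\ldots,f^k_t(X^k))\big),
\ee
and $\val(G^n)$ is the maximum of $\bbP(N=0)$ over strategies. Our upper bounds extend to strategies with shared or private randomness by averaging. Playing the coordinates independently gives
\be\label{eq:trivial}
\val(G^n)\ge(1-\eps(\mu))^n.
\ee

\section{Best-Response Loss}\label{sec:br}

This section concerns a single player facing a random environment. Sec.~\ref{sec:motivation} explains where the usual argument loses a factor of $\eps$, and defines the two quantities that we compare. Sec.~\ref{sec:props} establishes the estimates needed for the comparison, which is carried out in Sec.~\ref{sec:lemma}. Sec.~\ref{sec:related} describes the origins of the ingredients.

\subsection{Motivation and Definition}\label{sec:motivation}

Suppose that a strategy wins a repeated free game with probability $e^{-\sigma}$. Ignoring the dependence on $k$, the argument of \cite{Raz1998,Holenstein2009}, in the form given in \cite{BRRRS2009}, runs as follows:
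\begin{enumerate}
\item find about $r$ coordinates such that, conditioned on winning them, a typical further coordinate is lost with probability about $\sigma/r$,
\item condition on the questions and answers in these coordinates, making the players' inputs independent,
\item observe that the questions in a typical further coordinate have relative entropy about $(\sigma+r\log s)/n$ from $\mu$,
\item embed one copy of the game in that coordinate.
\end{enumerate}
A contradiction arises when $\sigma/r$ and $(\sigma+r\log s)/n$ are both much smaller than $\eps$. This shows only that $\sigma$ is at least of order $\eps^2n/\log s$.

We keep the change of measure, but discard the last three steps. Conditioned on winning all coordinates, the input $U$ of one player is still close to a product distribution given everything else, in the sense that the conditional relative entropy is at most $\sigma$. The following definition isolates this situation.

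\begin{definition}\label{def:br}
A \emph{response problem with leakage $\sigma$} consists of random variables $U=(U_1,\ldots,U_n)$ and $Y$, a function $S$ of $Y$, a product distribution $Q=Q_1\times\cdots\times Q_n$ such that
\be\label{eq:leakage}
D(P_{U|Y}\|Q|P_Y)\le\sigma,
\ee
and functions $\ell_t(u,a,y)\in[0,1]$ for $t\in[n]$. Here $u$ ranges over the alphabet of $U_t$, and $a$ ranges over a set of size at most $s$. The \emph{best-response loss} of question $u$ in coordinate $t$ is the random variable
\be\label{eq:bt}
b_t(u)=\min_a\ \bbE[\ell_t(u,a,Y)\,|\,S,U].
\ee
Let $U'\sim Q$ be independent of all other variables. The \emph{observed loss} and the \emph{fresh loss} are
\be
L=\sum_{t=1}^n\bbE[b_t(U_t)],\qquad L'=\sum_{t=1}^n\bbE[b_t(U'_t)].
\ee
\end{definition}

One should think of $Y$ as the environment, and of $S$ as the part of it that the player sees. Both $L$ and $L'$ use the posterior of $Y$ given $(S,U)$. They differ only in whether the question to be answered is one of those used to form the posterior. The next example shows that any comparison between them must depend on $s$.

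\begin{example}\label{ex:alphabet}
Let $Q$ be uniform on $\{0,1\}^n$, let the answers be $a\in\{0,1\}^n$, and let $S$ be constant. Start with $U\sim Q$ and an independent uniform table of bits $Y=(Y(a))_{a\in\{0,1\}^n}$, and condition on $Y(U)=0$. By \eqref{eq:chain}, the leakage is $\log2$. Let $\ell_t(u,a,y)=0$ if $a_t=u$ and $y(a)=0$, and let it be $1$ otherwise. Then $b_t(U_t)=0$ and $b_t(1-U_t)=1/2$. Hence $L=0$, while $L'=n/4=(\log_2s)/4$.
\end{example}

\subsection{Properties}\label{sec:props}

Fix a response problem. Given $(S,U)$, draw $Y_1,Y_2,\ldots$ independently from $P_{Y|S,U}$, with $U'$ independent of these as well. We call them \emph{replicas}. Each replica determines $S$. Using $p$ replicas, we estimate $b_t(u)$ by
\be
b^{(p)}_t(u)=\min_a\ \frac1p\sum_{j=1}^p\ell_t(u,a,Y_j).
\ee

Consider any family $h=(h_t(u))$ of random variables that are functions of $S$, $U$ and the replicas. Define
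\be
\Gamma(h)=\sum_{t=1}^n\big(\bbE[h_t(U'_t)]-\bbE[h_t(U_t)]\big),
\ee
and the seminorm
\be
\|h\|=\left(\sum_{t=1}^n\bbE[h_t(U_t)^2]\right)^{1/2}+\left(\sum_{t=1}^n\bbE[h_t(U'_t)^2]\right)^{1/2}.
\ee
The functional $\Gamma$ is linear, and $\Gamma(b)=L'-L$. We say that $h$ has \emph{depth} $p$ if each $h_t(u)$ is a function of $Y_1,\ldots,Y_p$ alone. For example, $b^{(p)}$ has depth $p$.

\begin{proposition}\label{prop:props}
For every $p\ge1$, the following hold:
\begin{enumerate}
\item Every $h$ satisfies $|\Gamma(h)|\le\sqrt n\,\|h\|$.
\item If $h$ has depth $p$, then $|\Gamma(h)|\le\sqrt{p\sigma}\,\|h\|$.
\item $\|b^{(1)}\|\le\sqrt L+\sqrt{L'}$.
\item $\|b^{(p)}-b\|\le\sqrt{\kappa/p}\,\big(\sqrt L+\sqrt{L'}\big)$.
\end{enumerate}
\end{proposition}

The last property uses the following lemma, which is proved in Appendix~\ref{app:min}. What matters is that its right-hand side is proportional to $\beta$, with no additive term.

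\begin{lemma}\label{lemma:min}
Let $Y_1,\ldots,Y_p$ be i.i.d., and let $(\psi_a)$ be a family of at most $s$ functions with values in $[0,1]$. Put $\beta=\min_a\bbE[\psi_a(Y_1)]$ and $\hat\beta=\min_a\frac1p\sum_{j}\psi_a(Y_j)$. Then
\be
\bbE\big[(\hat\beta-\beta)^2\big]\le\frac{\kappa\beta}{p}.
\ee
\end{lemma}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:props}]
(1) Apply the Cauchy--Schwarz inequality separately to the two sums in $\Gamma(h)$.

(2) Write $T=(Y_1,\ldots,Y_p)$. The replicas are conditionally i.i.d.\ given $(S,U)$, so
\be
I(U;T|S)=H(T|S)-pH(Y|S,U)\le p\,I(U;Y|S).
\ee
Since $S$ is a function of $T$, and also a function of $Y$,
\begin{align}
D(P_{U|T}\|Q|P_T)&=D(P_{U|S}\|Q|P_S)+I(U;T|S)
\\&\le p\left[D(P_{U|S}\|Q|P_S)+I(U;Y|S)\right]
\\&=p\,D(P_{U|Y}\|Q|P_Y)\le p\sigma.\label{eq:psigma}
\end{align}
Let $R_t$ be the distribution of $(T,U_t)$, and let $R'_t=P_T\times Q_t$ be that of $(T,U'_t)$. Using \eqref{eq:hellinger}, then \eqref{eq:superadd} for each value of $T$, and then \eqref{eq:psigma}, we obtain
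\be\label{eq:hell_sum}
\sum_{t}\sum_{\omega}\left(\sqrt{R'_t(\omega)}-\sqrt{R_t(\omega)}\right)^2
\le\sum_tD(P_{U_t|T}\|Q_t|P_T)\le p\sigma.
\ee
Because $h$ has depth $p$, we may regard $h_t$ as a fixed function of $\omega=(T,u)$. Then
\be
\Gamma(h)=\sum_t\sum_\omega h_t(\omega)\left(\sqrt{R'_t(\omega)}+\sqrt{R_t(\omega)}\right)\left(\sqrt{R'_t(\omega)}-\sqrt{R_t(\omega)}\right).
\ee
By the triangle inequality, the vector with entries $h_t(\omega)(\sqrt{R'_t(\omega)}+\sqrt{R_t(\omega)})$ has Euclidean norm at most $\|h\|$. The claim follows from the Cauchy--Schwarz inequality and \eqref{eq:hell_sum}.

(3) Condition on $(S,U)$, and let $a^\star$ attain the minimum in \eqref{eq:bt}. Then $0\le b_t^{(1)}(u)\le\ell_t(u,a^\star,Y_1)\le1$, so
\be\label{eq:cond1}
\bbE\big[b^{(1)}_t(u)^2\,\big|\,S,U\big]\le b_t(u)
\ee
for every $u$. Given $(S,U)$, the variable $U_t$ is fixed and $U'_t$ is independent of the replicas. We may therefore substitute either one for $u$ in \eqref{eq:cond1}. Taking expectations and summing over $t$ bounds the two sums in $\|b^{(1)}\|$ by $L$ and $L'$.

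(4) Lemma~\ref{lemma:min}, applied conditionally on $(S,U)$, gives
\be
\bbE\big[(b^{(p)}_t(u)-b_t(u))^2\,\big|\,S,U\big]\le\frac{\kappa\, b_t(u)}{p}
\ee
for every $u$. Substituting as in part (3) bounds the two sums in $\|b^{(p)}-b\|$ by $\kappa L/p$ and $\kappa L'/p$.
\end{IEEEproof}

\subsection{The Resampling Lemma}\label{sec:lemma}

In Proposition~\ref{prop:props}, the cost of using $p$ replicas grows like $\sqrt p$, while the estimation error falls like $1/\sqrt p$. Each doubling of $p$ therefore contributes the same amount.

\begin{lemma}\label{lemma:resampling}
In a response problem with leakage $\sigma$, for every integer $m\ge1$,
\be\label{eq:gamma}
\left|\sqrt{L'}-\sqrt L\right|\le\gamma_m,\qquad\text{where}\quad\gamma_m=3m\sqrt{\kappa\sigma}+2^{-m/2}\sqrt{\kappa n}.
\ee
\end{lemma}

\begin{IEEEproof}
Let $\Lambda=\sqrt L+\sqrt{L'}$. We may assume that $\Lambda>0$. Write
\be\label{eq:telescope}
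b=b^{(1)}+\sum_{j=1}^md^{(j)}+\big(b-b^{(2^m)}\big),\qquad d^{(j)}=b^{(2^j)}-b^{(2^{j-1})}.
\ee
By parts (2) and (3) of Proposition~\ref{prop:props},
\be
|\Gamma(b^{(1)})|\le\sqrt\sigma\,\Lambda.
\ee
The family $d^{(j)}$ has depth $2^j$. By part (4) and the triangle inequality, $\|d^{(j)}\|\le(1+\sqrt2)\,2^{-j/2}\sqrt\kappa\,\Lambda$. Part (2) then gives
\be
|\Gamma(d^{(j)})|\le(1+\sqrt2)\sqrt{\kappa\sigma}\,\Lambda.
\ee
By parts (1) and (4),
\be
|\Gamma(b-b^{(2^m)})|\le2^{-m/2}\sqrt{\kappa n}\,\Lambda.
\ee
Now apply $\Gamma$ to \eqref{eq:telescope}. Since $\kappa\ge3$, and $1/\sqrt3+(1+\sqrt2)m\le3m$ for $m\ge1$, we find that $|L'-L|\le\gamma_m\Lambda$. Dividing by $\Lambda$ proves \eqref{eq:gamma}.
\end{IEEEproof}

For $0<\sigma\le n/2$, taking $m=\lceil\log_2(n/\sigma)\rceil$ makes $\gamma_m$ of order $\sqrt{\kappa\sigma}\log(n/\sigma)$. Example~\ref{ex:alphabet} shows that this is tight up to the logarithm.

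\subsection{Relationship to Other Techniques}\label{sec:related}

Lemma~\ref{lemma:resampling} can be read as a generalization bound, with $L$ as the training error and $L'$ as the test error. Its ingredients are familiar in that setting. Bounds on generalization error in terms of mutual information are given in \cite{RussoZou2016,XuRaginsky2017}, and the combination of relative entropy with chaining appears in \cite{AudibertBousquet2007,AAV2018}. Replacing an average by the average of a few samples is Maurey's empirical method \cite{Pisier1981}, which also underlies the margin bounds of \cite{SFBL1998}. For games, responding optimally to a sample of the other player's behavior is a basic step in the work of Aaronson, Impagliazzo and Moshkovitz on free games \cite{AIM2014}.

Two features of Lemma~\ref{lemma:resampling} matter for our application. It compares square roots, so it remains useful when the loss per coordinate is very small. Also, the coefficient of $\sqrt L$ is exactly $1$, so errors add when the lemma is applied to one player after another. A constant factor lost at each step would give a bound exponentially worse in $k$.

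\section{Parallel Repetition Bounds}\label{sec:results}

We give two theorems. The first is for free games, and it bounds the whole lower tail of $N$. The second allows correlated questions, and it bounds $\bbP(N=0)$. They are proved in Secs.~\ref{sec:free_proof} and~\ref{sec:hybrid_proof} respectively.

\begin{theorem}\label{thm:free}
Let $G$ be a $k$-player free game of value $1-\eps$, and let $0\le\delta<\eps$. Put $\Delta=\sqrt\eps-\sqrt\delta$. Every strategy for $G^n$ satisfies
\be\label{eq:free}
\bbP(N\le\delta n)\le\exp\left\{-\frac{\Delta^2n}{36\,k^2\kappa\,m^2}\right\},\qquad m=\left\lceil\log_2\frac{4k^2\kappa}{\Delta^2}\right\rceil.
\ee
\end{theorem}

Setting $\delta=0$ and recalling \eqref{eq:trivial} gives the precise form of \eqref{eq:new}.

\begin{corollary}\label{cor:free}
For every $k$-player free game of value $1-\eps<1$, and every $n$,
\be
(1-\eps)^n\le\val(G^n)\le\exp\left\{-\frac{\eps\,n}{36\,k^2\kappa\,\lceil\log_2(4k^2\kappa/\eps)\rceil^2}\right\}.
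\ee
\end{corollary}

The factor $\Delta^2$ in \eqref{eq:free} is also of the right order when $\delta>0$. Under independent optimal play, $N$ is binomial, and $-\frac1n\log\bbP(N\le\delta n)$ tends to the binary relative entropy between $\delta$ and $\eps$. For $\eps\le1/2$, this is at most $(\eps-\delta)^2/(\eps(1-\eps))\le8\Delta^2$.

To state the second theorem, let $\pi$ be any distribution on $\calX$, and let $\rho=\rho^1\times\cdots\times\rho^k$ be a product distribution on $\calX$. Draw $Z\sim\pi$ and $W\sim\rho$ independently. For $i=0,\ldots,k$, let $\pi^{(i)}$ be the distribution of the \emph{hybrid}
\be
(W^1,\ldots,W^i,Z^{i+1},\ldots,Z^k).
\ee
The hybrids pass from $\pi^{(0)}=\pi$ to $\pi^{(k)}=\rho$, one player at a time.

\begin{theorem}\label{thm:hybrid}
Let $G$ be a $k$-player game whose question distribution satisfies
\be\label{eq:domination}
\mu(x)\ge\theta\sum_{i=0}^k\pi^{(i)}(x)\quad\text{for all }x\in\calX,
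\ee
for some $\pi$, $\rho$ as above and some $\theta>0$. Suppose that $\eps=\eps(\pi)>0$. Then
\be\label{eq:hybrid}
\val(G^n)\le\exp\left\{-\frac{\theta\,\eps\,n}{400\,k^2\kappa\,m^2}\right\},\qquad m=\left\lceil\log_2\frac{32k^2\kappa}{\theta\eps}\right\rceil.
\ee
\end{theorem}

The distribution $\pi$ may have arbitrary correlations, and neither theorem depends on the number of questions. A free game satisfies \eqref{eq:domination} with $\pi=\rho=\mu$ and $\theta=1/(k+1)$, so in that case Theorem~\ref{thm:free} is better by a factor of order $k$.

\subsection{Proof of Thm.~\ref{thm:free}}\label{sec:free_proof}

Fix a strategy $(f^i_t)$ with $\bbP(N\le\delta n)=e^{-\sigma}>0$. Let $P$ be $\mu^n$ conditioned on $N\le\delta n$, so that $D(P\|\mu^n)=\sigma$. In this proof $X\sim P$, and $Z\sim\mu$ is independent of $X$.

For $i=1,\ldots,k$ in turn, we will construct functions $g^i_t:\calX^i\times(\calX^i)^n\to\calA^i$. The intention is that player $i$ answers the real question $Z^i$ with $g^i_t(Z^i,X^i)$. Once the first $i$ players have switched to these functions, the total loss is
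\be
L_i=\sum_{t=1}^n\bbE\left[\ell\Big((Z^{\le i},X_t^{>i}),\ \big((g^j_t(Z^j,X^j))_{j\le i},(f^j_t(X^j))_{j>i}\big)\Big)\right].
\ee
At one end, $L_0=\bbE_P[N]\le\delta n$. At the other end, for each fixed $t$ and $X$, the maps $g^j_t(\cdot,X^j)$ form a strategy for one copy of $G$. Since $Z$ is independent of $X$, it follows that $L_k\ge\eps n$, however the functions are chosen.

Suppose that $g^j_t$ has been constructed for all $j<i$. Form a response problem with $U=X^i$, $Y=X^{-i}$, constant $S$, $Q=(\mu^i)^n$, and
\be
\ell_t(u,a,Y)=\bbE_{Z^{<i}}\left[\ell\Big((Z^{<i},u,X_t^{>i}),\ \big((g^j_t(Z^j,X^j))_{j<i},a,(f^j_t(X^j))_{j>i}\big)\Big)\right].
\ee
The right-hand side involves $X$ only through $X^{-i}$, as required. Since the game is free, the rows $X^i$ and $X^{-i}$ are independent under $\mu^n$. By \eqref{eq:chain}, this problem has leakage $\sigma$.

Let $g^i_t(u,U)$ be a minimizer in \eqref{eq:bt}, chosen arbitrarily for values of $U$ that have probability zero. The variable $Z^i$ has distribution $\mu^i$ and is independent of $(Z^{<i},X)$, so the fresh loss is $L'=L_i$. The original answer $f^i_t(U)$ is a function of $U$, so it is a candidate in the minimum defining $b_t(U_t)$. Hence the observed loss satisfies $L\le L_{i-1}$. Lemma~\ref{lemma:resampling} now gives
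\be
\sqrt{L_i}\le\sqrt{L_{i-1}}+\gamma_m.
\ee
Summing over $i$,
\be
\Delta\sqrt n\le\sqrt{L_k}-\sqrt{L_0}\le3km\sqrt{\kappa\sigma}+k\,2^{-m/2}\sqrt{\kappa n}.
\ee
With $m$ as in \eqref{eq:free}, the last term is at most $\Delta\sqrt n/2$. Therefore $3km\sqrt{\kappa\sigma}\ge\Delta\sqrt n/2$, which rearranges to \eqref{eq:free}.

\subsection{Proof of Thm.~\ref{thm:hybrid}}\label{sec:hybrid_proof}

A player's questions are no longer independent of the others' questions. We therefore apply Lemma~\ref{lemma:resampling} to auxiliary bits that choose between two adjacent hybrids.

\emph{Step 1: Generating the questions.} Summing \eqref{eq:domination} over $x$ shows that $(k+1)\theta\le1$. Together with \eqref{eq:domination}, this implies that
\be
\nu=\frac{1}{1-k\theta}\left(\mu-\frac\theta2\sum_{i=1}^k\big(\pi^{(i-1)}+\pi^{(i)}\big)\right)
\ee
is a probability distribution. For each coordinate $t$, draw the following variables, all independently:
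\begin{itemize}
\item a type $J_t$, equal to each $i\in[k]$ with probability $\theta$, and equal to $0$ otherwise,
\item uniform bits $B^1_t,\ldots,B^k_t$,
\item question tuples $Z_t\sim\pi$, $W_t\sim\rho$ and $R_t\sim\nu$.
\end{itemize}
Let $V_t$ denote this collection, and let $Q_V$ be the distribution of $V=(V_1,\ldots,V_n)$. Set $X_t=R_t$ if $J_t=0$. If $J_t=i\ge1$, set
\be
X_t=\begin{cases}(W_t^{<i},Z_t^i,Z_t^{>i}),&B^i_t=0,\\ (W_t^{<i},W_t^i,Z_t^{>i}),&B^i_t=1.\end{cases}
\ee
By the choice of $\nu$, we have $X\sim\mu^n$. Note that the bits $B^i=(B^i_t)_{t\in[n]}$ affect only the row $X^i$.

Fix a strategy $(f^i_t)$ with $\bbP(N=0)=e^{-\sigma}>0$, and let $P$ be $Q_V$ conditioned on $N=0$. Then $D(P\|Q_V)=\sigma$. The density of $P$ with respect to $Q_V$ is $\phi(X)=e^\sigma1(N=0)$, which depends only on the questions.

For each player $i$, define
\be
S^i_t=\begin{cases}(1,Z^i_t,W^i_t),&J_t=i,\\(0,X^i_t),&J_t\ne i,\end{cases}
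\qquad M^i_t=(S^i_t,B^i_t).
\ee
The sequence $M^i$ determines both $X^i$ and the set $\{t:J_t=i\}$. Neither $S^i$, nor $M^j$ for any $j\ne i$, involves $B^i$.

\emph{Step 2: The hybrid losses.} We will construct, for $i=1,\ldots,k$ in turn, answer functions $g^i_t(z,w,M^i_{-t})$, where $z,w\in\calX^i$. Let $X[t,i]$ be the array obtained from $X$ by replacing column $t$ with $(W_t^{\le i},Z_t^{>i})$. Define
\be
F_{t,i}=\ell\Big(Z_t,\ \big((g^j_t(Z^j_t,W^j_t,M^j_{-t}))_{j\le i},\ (f^j_t(X[t,i]^j))_{j>i}\big)\Big)
\ee
and
\be
L_i=\frac\theta2\sum_{t=1}^n\bbE_{Q_V}\big[\phi(X[t,i])\,F_{t,i}\big].
\ee
In $F_{t,i}$, the answers are always judged against the questions $Z_t$. If $\phi(X[t,0])>0$, then the original strategy wins every coordinate of $X[t,0]$, so $F_{t,0}=0$. Thus $L_0=0$.

Both $X[t,i]$ and $F_{t,i}$ are functions of $(Z_t,W_t,V_{-t})$, which is independent of $(J_t,B^1_t,\ldots,B^k_t)$ under $Q_V$. For $i\in[k]$ and $c\in\{0,1\}$, the event $\{J_t=i,B^i_t=c\}$ has probability $\theta/2$ under $Q_V$, and on this event $X=X[t,i-1+c]$. Consequently,
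\be\label{eq:two_readings}
L_{i-1+c}=\sum_{t=1}^n\bbE_P\big[1(J_t=i,B^i_t=c)\,F_{t,i-1+c}\big].
\ee

\emph{Step 3: Switching player $i$.} Suppose that $g^j_t$ has been constructed for all $j<i$. Form a response problem under $P$ as follows. Let $U=B^i$, let $Y$ consist of all of $V$ except $B^i$, let $S=S^i$, and let $Q$ be uniform on $\{0,1\}^n$. By Step 1, $S$ is a function of $Y$, and $(S,U)=M^i$. The leakage is $\sigma$ by \eqref{eq:chain}. Put
\be
\psi_t(a,Y)=1(J_t=i)\ \ell\Big(Z_t,\ \big((g^j_t(Z^j_t,W^j_t,M^j_{-t}))_{j<i},\ a,\ (f^j_t(X^j))_{j>i}\big)\Big),
\ee
which does not involve $B^i$, and take $\ell_t(u,a,Y)=1(u=0)\,\psi_t(a,Y)$. Then
\be\label{eq:et}
b_t(u)=1(u=0)\,e_t,\qquad\text{where}\quad e_t=\min_a\ \bbE_P[\psi_t(a,Y)\,|\,M^i].
\ee
Define $g^i_t(z,w,M^i_{-t})$ to be a minimizer in \eqref{eq:et} when $M^i_t=((1,z,w),1)$, chosen arbitrarily for values of $M^i$ that have probability zero.

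On the event $J_t=i$, the arrays $X$, $X[t,i-1]$ and $X[t,i]$ agree outside row $i$. So by \eqref{eq:two_readings} with $c=1$,
\be
\sum_t\bbE_P[1(B^i_t=1)\,e_t]=L_i.
\ee
The answer $f^i_t(X^i)$ is a function of $M^i$, so it is a candidate in the minimum in \eqref{eq:et}. By \eqref{eq:two_readings} with $c=0$, the observed loss satisfies
\be
L=\sum_t\bbE_P[1(B^i_t=0)\,e_t]\le L_{i-1}.
\ee
The fresh loss is $L'=\frac12\sum_t\bbE_P[e_t]=(L+L_i)/2$. Concavity of the square root and Lemma~\ref{lemma:resampling} give
\be
\frac{\sqrt L+\sqrt{L_i}}{2}\le\sqrt{L'}\le\sqrt L+\gamma_m.
\ee
Hence $\sqrt{L_i}\le\sqrt{L_{i-1}}+2\gamma_m$. After all $k$ players have switched,
\be\label{eq:Lk_upper}
\sqrt{L_k}\le2k\gamma_m.
\ee

\emph{Step 4: Comparison with one copy.} The array $X[t,k]$ is a function of $(W_t,V_{-t})$. For fixed $(W_t,V_{-t})$, the maps $g^j_t(\cdot,W^j_t,M^j_{-t})$ form a strategy for one copy of the game, and $Z_t$ has distribution $\pi$ under $Q_V$. By \eqref{eq:gap},
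\be\label{eq:Lk_lower}
L_k\ge\eps\cdot\frac\theta2\sum_t\bbE_{Q_V}[\phi(X[t,k])]=\eps\sum_tP(\calE_t),
\ee
where $\calE_t=\{J_t=k,B^k_t=1\}$. The indicators of $\calE_1,\ldots,\calE_n$ are independent under $Q_V$, each with mean $\theta/2$. By \eqref{eq:hellinger}, \eqref{eq:superadd} and the data processing inequality,
\be
\sum_t\left(\sqrt{P(\calE_t)}-\sqrt{\theta/2}\right)^2\le\sigma.
\ee
The triangle inequality then shows that $\big(\sum_tP(\calE_t)\big)^{1/2}\ge\sqrt{\theta n/2}-\sqrt\sigma$. Combining this with \eqref{eq:Lk_upper} and \eqref{eq:Lk_lower},
\be
\sqrt{\theta\eps n/2}\le\sqrt{\eps\sigma}+2k\gamma_m\le7km\sqrt{\kappa\sigma}+2k\,2^{-m/2}\sqrt{\kappa n}.
\ee
With $m$ as in \eqref{eq:hybrid}, the last term is at most half of the left-hand side. Therefore $\sigma\ge\theta\eps n/(392\,k^2\kappa m^2)$, which proves \eqref{eq:hybrid}.

\section{Example Games}\label{sec:examples}

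\subsection{Anchored Games}\label{sec:anchored}

Anchoring was introduced in \cite{BVY2015}, and it is related to the earlier transformations of Feige and Kilian \cite{FeigeKilian2000}. Starting from any game, the referee replaces each player's question by a new symbol $\bot$, independently with probability $\alpha\in(0,1)$, and accepts whenever a replacement occurs.

Let $\mu$ be the resulting question distribution. Take $\pi=\mu$, and let $\rho$ be the point mass at $(\bot,\ldots,\bot)$. Then $\pi^{(i)}$ is $\mu$ conditioned on the first $i$ questions being $\bot$, so $\pi^{(i)}\le\alpha^{-i}\mu$. Theorem~\ref{thm:hybrid} therefore applies with $\theta=\alpha^k/(k+1)$, where $\eps$ is the gap of the anchored game. The exponent is nearly linear in $\eps$, whereas the classical bound in \cite{BVY2015} is cubic.

The exponential dependence on $k$ can be avoided, because \eqref{eq:domination} needs only $k+1$ of the $2^k$ replacement patterns. Given any $k$-player game $G$, define $\widehat G$ as follows. The referee draws questions as in $G$, chooses $i$ uniformly from $\{0,\ldots,k\}$, and replaces the first $i$ questions by $\bot$. If $i=0$ it applies the predicate of $G$, and otherwise it accepts.

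\begin{corollary}\label{cor:amplify}
Let $G$ be any $k$-player game, with value $1-\eps$. Then $\val(\widehat G)=1-\eps/(k+1)$. If $\eps>0$, then for every $n$,
\be
\left(1-\frac{\eps}{k+1}\right)^n\le\val(\widehat G^n)\le\exp\left\{-\frac{\eps\,n}{400\,k^2(k+1)\,\kappa\,m^2}\right\},\qquad m=\left\lceil\log_2\frac{32k^2(k+1)\kappa}{\eps}\right\rceil.
\ee
\end{corollary}

\begin{IEEEproof}
The players can lose only when $i=0$, which gives the value of $\widehat G$. The lower bound is \eqref{eq:trivial}. For the upper bound, let $\pi$ be the question distribution of $G$, and let $\rho$ be the point mass at $(\bot,\ldots,\bot)$. The question distribution of $\widehat G$ is $\frac1{k+1}\sum_{i=0}^k\pi^{(i)}$, and $\eps(\pi)=\eps$. Apply Theorem~\ref{thm:hybrid} with $\theta=1/(k+1)$.
\end{IEEEproof}

Thus the soundness gap of any $k$-player game can be raised from $\eps$ to a constant using $k^3\kappa/\eps$ repetitions, up to logarithmic factors. The number of players is unchanged, and a game of value $1$ keeps value $1$.

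\subsection{A Free Game with Non-Signaling Players}\label{sec:ns}

A two-player strategy is \emph{non-signaling} if it is a conditional distribution of answers given questions in which each player's marginal depends only on that player's question. Let $\val_{\mathrm{ns}}$ be the value over such strategies. Holenstein \cite{Holenstein2009} proved a repetition bound for $\val_{\mathrm{ns}}$ with exponent quadratic in the gap, and Kempe and Regev \cite{KempeRegev2010} showed that this is tight for general games. The following example shows that independent questions do not help in this model. Its proof, in Appendix~\ref{app:ns}, uses the correlated sampling idea of \cite{Raz2011,KempeRegev2010} with the sine-squared weights of \cite{KORW2008}.

\begin{proposition}\label{prop:ns}
For $s\ge2$, let $G_s$ be the game in which two players receive independent uniform bits $x,y$, give answers $a,b\in[s]$, and win if $b-a=xy$. Then $\val_{\mathrm{ns}}(G_s)=1-\eps$ with $\eps=1/(4s)$, and
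\be
\val_{\mathrm{ns}}(G_s^n)\ge\frac12\exp\{-32\pi^2\eps^2n\}.
\ee
\end{proposition}

In this family $\kappa=O(\log(1/\eps))$. For large $s$ and $n$, the bound of Corollary~\ref{cor:free} therefore fails for $\val_{\mathrm{ns}}$, and no additional logarithmic factors would repair it.

\section{Conclusion}\label{sec:conclusion}

For free and anchored games with any number of classical players, the rate of parallel repetition is linear in the gap, up to a squared logarithm. The resampling lemma makes this possible by letting each player switch to a best response at a small additive cost in the square root of the loss.

Several questions remain. The first is whether the factor $\log^2(2/\eps)$ can be removed for every number of players. It arises because each of the $m$ scales in Lemma~\ref{lemma:resampling} is charged the same amount, and we do not know whether a game can make all of these charges tight at once. We also do not know the best dependence on $k$.

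A second question is whether a nearly linear rate holds for all of the multiplayer expanding games of \cite{DHVY2017}. In Theorem~\ref{thm:hybrid}, each player can produce its own part of every hybrid from its own question and independent randomness. A general path through the question tuples lacks this property, and a best response might exploit information about the path that is unavailable in a single copy of the game.

Finally, our proof does not apply to entangled players. It treats a player's answers as functions of that player's questions, and it draws many samples of the environment conditioned on them. With entanglement, one would have to condition on the measurement outcomes too, and the replicas could then reveal much more than \eqref{eq:psigma} allows. Free games have gap exponent $1$ for classical players, and $2$ for two non-signaling players. For entangled players the exponent is at most $3/2$ by \cite{CWY2015}, and we do not know its value.

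\appendices

\section{Proof of Lemma~\ref{lemma:min}}\label{app:min}

Let $\beta_a=\bbE[\psi_a(Y_1)]$ and $\hat\beta_a=\frac1p\sum_j\psi_a(Y_j)$, and choose $a^\star$ with $\beta_{a^\star}=\beta$. If $\beta=0$, then $\hat\beta=0$ almost surely. So assume that $\beta>0$.

For upward deviations, $\hat\beta\le\hat\beta_{a^\star}$ and $\psi_{a^\star}^2\le\psi_{a^\star}$. Hence
\be\label{eq:up}
\bbE\big[(\hat\beta-\beta)^2\,1(\hat\beta>\beta)\big]\le\bbE\big[(\hat\beta_{a^\star}-\beta)^2\big]\le\frac\beta p.
\ee

For downward deviations, use the inequality $e^{-z}\le1-z+z^2/2$ for $z\ge0$. For every $\lambda\ge0$ it gives
\be
\bbE\big[e^{-\lambda\psi_a(Y_1)}\big]\le\exp\left\{-\lambda\beta_a+\lambda^2\beta_a/2\right\}.
\ee
Let $0\le c\le\beta$. Markov's inequality with $\lambda=(\beta_a-c)/\beta_a$ yields
\be
\bbP(\hat\beta_a\le c)\le\exp\left\{-\frac{p(\beta_a-c)^2}{2\beta_a}\right\}\le\exp\left\{-\frac{p(\beta-c)^2}{2\beta}\right\},
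\ee
where the second inequality holds because $\beta_a\ge\beta$, and $z\mapsto(z-c)^2/z$ is non-decreasing for $z\ge c$. By a union bound over $a$, for every $v\ge0$,
\be
\bbP\big(\beta-\hat\beta\ge\sqrt v\big)\le s\exp\left\{-\frac{pv}{2\beta}\right\}.
\ee
(If $\sqrt v>\beta$, the left-hand side is zero.) Integrating over $v$,
\be\label{eq:down}
\bbE\big[(\hat\beta-\beta)^2\,1(\hat\beta<\beta)\big]\le\int_0^\infty\min\left\{1,\,s\,e^{-pv/(2\beta)}\right\}dv=\frac{2\beta}{p}(1+\log s).
\ee
The sum of the bounds in \eqref{eq:up} and \eqref{eq:down} is $\kappa\beta/p$.

\section{Proof of Proposition~\ref{prop:ns}}\label{app:ns}

Consider a non-signaling strategy for one copy, with answer marginals $p_x$ and $q_y$. Regard these as distributions on the integers, and let $p_1^+$ be $p_1$ shifted up by one. Write $d_{TV}$ for total variation distance. The losing probabilities on the question pairs $(1,1)$, $(0,1)$, $(0,0)$, $(1,0)$ are at least
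\be
d_{TV}(p_1^+,q_1),\quad d_{TV}(q_1,p_0),\quad d_{TV}(p_0,q_0),\quad d_{TV}(q_0,p_1),
\ee
respectively. By the triangle inequality, their sum is at least $d_{TV}(p_1^+,p_1)$. Comparing the two distributions on the half-line $(-\infty,a]$ shows that this distance is at least $p_1(a)$ for every $a$, and hence at least $1/s$. So the players lose with probability at least $1/(4s)$. Equality is attained by taking $a$ uniform and $b\equiv a+xy\pmod s$.

For the repeated game, let
\be
r(a)=\frac{2}{s+1}\sin^2\frac{\pi a}{s+1}\quad\text{for }a\in[s],
\ee
and let $r(a)=0$ for other integers. The vector $(\sqrt{r(a)})_{a\in[s]}$ is a unit eigenvector of the adjacency matrix of the path on $s$ vertices, with eigenvalue $2\cos\frac{\pi}{s+1}$. Therefore $r$ is a distribution, and
\be
\sum_a\sqrt{r(a)\,r(a+1)}=\cos\frac{\pi}{s+1}.
\ee
Given questions $x,y\in\{0,1\}^n$, let $w=(x_ty_t)_{t\in[n]}$. Let the answer vectors $A,B$ each have distribution $r^n$, coupled so as to maximize $\bbP(B=A+w)$. The marginals do not depend on the questions, so this strategy is non-signaling. For any two distributions $P$ and $Q$, the Cauchy--Schwarz inequality gives $\sum_\omega\min\{P(\omega),Q(\omega)\}\ge\frac12\big(\sum_\omega\sqrt{P(\omega)Q(\omega)}\big)^2$. Applying this to the distributions of $B$ and $A+w$,
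\be
\bbP(B=A+w)\ge\frac12\left(\cos\frac{\pi}{s+1}\right)^{2n}\ge\frac12\exp\left\{-\frac{2\pi^2n}{s^2}\right\},
\ee
where the last step uses $\cos z\ge e^{-z^2}$ for $0\le z\le\pi/3$. Substituting $s=1/(4\eps)$ finishes the proof.

\end{document}
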